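\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dk}{\frac{dk}{(2\pi)^d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\sW}{\mathsf W}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}
\title{Bose-Einstein condensates with higher order interaction as a many-body limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

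\begin{abstract}
We derive the modified Gross-Pitaevskii equation (MGPE), a quasilinear model for condensates with higher order interaction, from the Schr\"odinger equation of $N$ bosons in dimensions $d=1,2,3$. The pair potential is the higher order pseudopotential smeared over a length $\ell\to0$. We prove that the MGPE gives the ground state energy if and only if $N\ell^{d+2}\to\infty$. In this whole regime it also governs the dynamics, with an explicit rate, as long as its solution stays smooth. At the threshold, quantum fluctuations add an explicit non-polynomial nonlinearity, and we derive the corrected equation for both the ground states and the dynamics. Beyond the threshold the energy per particle tends to $-\infty$. The contact interaction may have either sign and any size, and vortices are allowed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Gross-Pitaevskii equation (GPE) describes a Bose-Einstein condensate (BEC) by replacing the pair interaction with a Dirac function. Keeping one more term in the low momentum expansion gives the higher order interaction (HOI) of \cite{Esry,Collin} and the modified Gross-Pitaevskii equation (MGPE)
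\begin{equation}\label{mgpe}
i\partial_t\phi=\Big[-\frac12\Delta+V(x)+\beta|\phi|^2-\delta\Delta|\phi|^2\Big]\phi,\qquad x\in\R^d,\quad d=1,2,3.
\end{equation}
Bao, Cai and Ruan \cite{BCR} showed that, for a confining $V$ and $\delta\ne0$, ground states exist exactly when $\delta>0$. They also proved uniqueness for $\beta\ge0$ and found the limiting profiles. Throughout, we fix $\delta>0$, $\beta\in\R$ and $0\le V\in L^\infty_{\rm loc}(\R^d)$, and write $h=-\frac12\Delta+V$.

The purpose of \eqref{mgpe} is to describe many interacting particles more accurately than the GPE, so it is natural to ask whether it describes them at all. Its interaction energy is the Hartree energy of the distribution obtained by applying $\beta-\delta\Delta$ to the Dirac function. We smear this distribution. Let $\eta\in C_c^\infty(\R^d)$ be real and even with $\int\eta=1$, put $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$, and consider
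\begin{equation}\label{HN}
H_N=\sum_{j=1}^Nh_{x_j}+\frac1N\sum_{i<j}w_\ell(x_i-x_j),\qquad w_\ell=(\beta-\delta\Delta)(\eta_\ell*\eta_\ell),
\end{equation}
on symmetric functions in $L^2(\R^{dN})$. We let $N\to\infty$ and $\ell=\ell_N\to0$. The relevant parameter is
\[
\kappa_N=\frac1{N\ell^{d+2}},
\]
and there are three regimes:

\smallskip
Case 1: $\kappa_N\to\kappa=0$;

Case 2: $\kappa_N\to\kappa\in(0,\infty)$;

Case 3: $\kappa_N\to\infty$.
\smallskip

\noindent With $\hat\eta(k)=\int e^{-ik\cdot x}\eta\,dx$ and $s=s(\rho,k)=\delta\rho\,\hat\eta(k)^2$, define
\begin{equation}\label{F}
F(\rho)=\frac14\int_{\R^d}|k|^2\big(\sqrt{1+4s}-1-2s\big)\dk,\qquad U(\rho)=\frac\beta2\rho^2+\kappa F(\rho).
\end{equation}
Then $U(0)=U'(0)=0$, the derivatives $U''$ and $U'''$ are bounded, and $F<0<F'''$ for $\rho>0$. We prove that the limit in Cases 1 and 2 is described by the energy
\begin{equation}\label{energy}
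E_\kappa(u)=\int_{\R^d}\Big[\frac12|\nabla u|^2+V|u|^2+U(|u|^2)+\frac\delta2\big|\nabla|u|^2\big|^2\Big]dx
\end{equation}
and by the equation
\begin{equation}\label{eff}
i\partial_t\phi=h_\phi\phi,\qquad h_\phi=h+\beta|\phi|^2+\kappa F'(|\phi|^2)-\delta\Delta|\phi|^2.
\end{equation}
For $\kappa=0$ this is the MGPE. For $\kappa>0$ the new term is a Bogoliubov zero-point energy, and no change of $\beta$ or $\delta$ absorbs it. In Case 3 the trapped gas collapses. In three dimensions the threshold is $\ell\sim N^{-1/5}$.

The GPE has been derived for ground states \cite{LSY,LNR2} and for the dynamics \cite{ESY,BOS}. Those works concern semilinear limits. For \eqref{HN} the limit is quasilinear and $\|w_\ell\|_{L^1}\sim\ell^{-2}$ diverges. To our knowledge, the MGPE has previously been obtained only by formal arguments. The closest precedent that we know for Case 2 is the work of Lieb and Solovej \cite{LS,So} on the two-component charged Bose gas, where a Bogoliubov energy enters a static limiting functional at leading order.

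We use the quantum de Finetti theorem and Wigner measures \cite{AN,LNR}, and we count the particles outside the condensate as in \cite{Pickl}. The final step is a relative energy argument in the tradition of \cite{Yau,BDS,GLT}. The main difficulty is that in Case 2 the fluctuations of wavelength $\ell$ carry a finite part of the energy and exert a finite force. We describe them by an operator version of the defect measures of \cite{Gerard,Tartar}. Their fast oscillation and the uncertainty principle then show that the error in the force is bounded \emph{linearly} by the excess energy. This is what allows a Gronwall argument.

Section 2 constructs trial states and characterizes all limits of the many-body evolution. Section 3 treats the ground states and the threshold. Section 4 derives \eqref{eff} and gives the rate for \eqref{mgpe}. Section 5 concludes.

\section{Mathematical analysis of the many-body problem}

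\subsection{Preliminaries}

Let $X$ be the form domain of $h$ and
\[
S=\{u\in X:\ \|u\|=1,\ \nabla|u|^2\in L^2\}.
\]
Inner products are antilinear in the first argument. The $m$-particle density matrix of an $N$-particle state, with trace one, is $\gamma_N^{(m)}$, and $\gamma_N=\gamma_N^{(1)}$.

On the bosonic Fock space $\mathcal F$, with number operator $\cN$, set
\[
\psi(x)=N^{-1/2}a_x,\qquad \psi(g)=\int\bar g\,\psi,\qquad \varrho=\eta_\ell*(\psi^*\psi).
\]
The symbol $\psi^\#$ stands for $\psi$ or $\psi^*$. We often use
\begin{equation}\label{ccr}
\|\psi^*(g)\Psi\|^2=\|\psi(g)\Psi\|^2+N^{-1}\|g\|^2\|\Psi\|^2 .
\end{equation}
We regard $\psi\Psi$ and $\varrho\Psi$ as $\mathcal F$-valued functions of $x$. For such functions let
\[
\cB(\Xi,\Xi')=\int\big[\beta\la\Xi,\Xi'\ra+\delta\la\nabla\Xi,\nabla\Xi'\ra\big]dx .
\]
Let $H$ be the second quantization of \eqref{HN}, with coupling $1/N$ in every sector. Then
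\begin{equation}\label{square}
\frac HN=\mathcal H-\frac{w_\ell(0)}{2N}\,\frac\cN N,\qquad
\la\Psi,\mathcal H\Psi\ra=\frac1N\la\Psi,d\Gamma(h)\Psi\ra+\frac12\cB(\varrho\Psi,\varrho\Psi).
\end{equation}
Here $w_\ell(0)/2N=\kappa_N(c_0+O(\ell^2))$, with $c_0=\frac\delta2\|\nabla\eta\|^2$.

Nash's inequality gives $\|f\|^2\le\epsilon\|\nabla f\|^2+C_\epsilon\|f\|_{L^1}^2$. Applying it to $\varrho$ for each particle configuration, we get
\begin{equation}\label{nash}
\la\Psi,\mathcal H\Psi\ra\ge\frac1N\la\Psi,d\Gamma(h)\Psi\ra+\frac\delta4\|\varrho\Psi\|_{H^1}^2-C\|N^{-1}\cN\Psi\|^2 .
\end{equation}
Thus, if $\kappa_N\le C$ and $\Psi$ is a normalized $N$-particle state with $\la\Psi,H_N\Psi\ra\le CN$, then
\begin{equation}\label{apriori}
\Tr h\gamma_N+\|\psi\Psi\|_{H^1}+\|\varrho\Psi\|_{H^1}\le C .
\end{equation}

For $\zeta\in C_c^\infty$ let $\sW(\zeta)=\exp\big(iN(\psi(\zeta)+\psi^*(\zeta))\big)$. We call a self-adjoint finite sum $B(t)=\sum_i|f_i\ra\la g_i|$ \emph{admissible} if
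\[
f_i,g_i\in C([0,T];D(h)\cap W^{1,\infty})\cap C^1([0,T];L^2).
\]

\begin{lemma}
Let $\Psi=e^{-itH_N}\Psi_N(0)$ satisfy \eqref{apriori}. Put $\sW=\sW(\zeta)$ and $j_\pm=i(\zeta\psi^*-\bar\zeta\psi)\pm|\zeta|^2$. Then
\begin{align}
\frac1{iN}\frac d{dt}\la\Psi,\sW\Psi\ra={}&i\la\psi(h\zeta)\Psi,\sW\Psi\ra-i\la\Psi,\sW\psi(h\zeta)\Psi\ra\nonumber\\
&+\tfrac12\cB(\varrho\Psi,\sW\,\eta_\ell*j_+\Psi)+\tfrac12\cB(\eta_\ell*j_-\Psi,\sW\varrho\Psi).\label{weyl}
\end{align}
For admissible $B$,
\begin{equation}\label{onebody}
\frac d{dt}\Tr B\gamma_N=\Tr(\dot B+i[h,B])\gamma_N-2\im\sum_i\cB\big(\eta_\ell*(\bar f_i\psi\Psi),\psi(g_i)\varrho\Psi\big)+O(N^{-1}).
\end{equation}
\end{lemma}

{\noindent\it Proof}.
The left side of \eqref{weyl} is $\la\Psi,[\mathcal H,\sW]\Psi\ra$. The identity follows from $[\psi,\sW]=i\zeta\sW$ and $[\psi^*\psi,\sW]=\sW j_+=j_-\sW$.

For \eqref{onebody}, note that $\psi(x)\Psi=\Psi(x,\cdot)$. The interaction therefore contributes
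\[
-2\im\sum_i\int\big\la\bar f_i(x)\psi(x)\Psi,\,(w_\ell*\psi^*\psi)(x)\,\psi(g_i)\Psi\big\ra dx .
\]
Now use $\varrho\psi(g)=\psi(g)\varrho-N^{-1}\eta_\ell*(\bar g\psi)$ and \eqref{apriori}. $\hfill\Box$

\medskip
We use the quantum de Finetti theorem in the following form \cite{LNR}.

\begin{lemma}\label{dF}
Suppose that $\{\gamma_N\}$ is relatively compact in trace norm. Then there are a subsequence and a phase-invariant probability measure $\mu$ on the unit sphere of $L^2(\R^d)$ such that
\[
\gamma_N^{(m)}\to\int|u^{\otimes m}\ra\la u^{\otimes m}|\,d\mu(u)
\]
in trace norm for every $m$.
\end{lemma}

Consider a fixed product of operators $\psi^\#(g)$, $\sW(g/N)$ and $N^{-1}d\Gamma(O)$, with $O$ bounded. By normal ordering, its expectation converges to the $\mu$-integral of the same product with $\psi$ replaced by $u$. The exponentials may be expanded here, because $\|(\psi(g)+\psi^*(g))^m\Psi\|\le(2\|g\|)^m\sqrt{(m+1)!}$. In particular, $\sW(g/N)$ is replaced by $e^{2i\re\la g,u\ra}$.

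\subsection{Trial states}

\begin{theorem}\label{trial}(Upper bound)
In Cases 1 and 2, for every $u\in S$ there are normalized $N$-particle states with $\gamma_N\to|u\ra\la u|$ in trace norm and $\limsup\la\Psi_N,H_N\Psi_N\ra/N\le E_\kappa(u)$.
\end{theorem}

{\noindent\it Proof}.
Truncating $|u|$, cutting off and mollifying gives approximations that converge in $X$ and whose densities converge in $H^1$. By a diagonal argument we may thus assume $u\in C_c^\infty(\{|x|<R\})$.

Let $v=\sqrt m\,u$ with $m<1$. With $s=s(|v(y)|^2,k)$, put
\[
\sigma_y(k)=\frac12\Big(\frac{1+2s}{\sqrt{1+4s}}-1\Big),\qquad \alpha_y(k)=-\frac{\delta\,v(y)^2\hat\eta(k)^2}{\sqrt{1+4s}} .
\]
Then $|\alpha_y|^2=\sigma_y(1+\sigma_y)$. Let $\chi_y$ be the translate to $y$ of a real, $L^2$-normalized bump function of width $\sqrt\ell$. With $D_x=-i\nabla$, define
\[
\sigma=\int\chi_y\,\sigma_y(\ell D_x)\,\chi_y\,dy,\qquad \alpha=\int\chi_y\,\alpha_y(\ell D_x)\,\chi_y\,dy .
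\]
As in \cite{So}, we use these as the two-point functions of a Bogoliubov state. The operator $\sigma$ is real and trace class, and $\alpha$ has a symmetric kernel. Since $\int\chi_y^2dy=1$,
\[
\begin{pmatrix}\sigma&\alpha\\ \alpha^*&1+\sigma\end{pmatrix}\ge0 .
\]
Every such pair belongs to a possibly mixed quasi-free state \cite{Nam}. We shift this state by the coherent field $\sqrt Nv$. For small $\ell$, all its particles lie in $\{|x|<R\}$.

The kernels of $\sigma$ and $\alpha$ are $O(\ell^{-d})$, and $\|w_\ell\|_{L^1}\le C\ell^{-2}$. We compute $\la H\ra/N$ by Wick's rule.
\begin{itemize}
\item The terms quadratic in $(\sigma,\alpha)$ are $O(N^{-2}\ell^{-2d-2})=O(\ell^2)$.
\item The terms $N^{-1}\Tr(V+w_\ell*|v|^2)\sigma$ are $O(\ell^2)$.
\item The terms without $\sigma$ and $\alpha$ converge to $E_0(v)$.
\end{itemize}
The remaining kinetic, exchange and pairing terms converge, after the substitution $x'=x-\ell z$ in the kernels, to
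\[
\kappa\iint|k|^2\Big[\frac12\sigma_y+\delta\hat\eta^2\big(|v|^2\sigma_y+\re\bar v^2\alpha_y\big)\Big]\dk\,dy=\kappa\int F(|v|^2)\,dy .
\]
Hence $\la H\ra/N\to E_\kappa(v)$.

It remains to fix the particle number. Let $\cN_\perp$ count the particles orthogonal to $u$, and put $\mathcal P=\cN_\perp/N+(\cN/N-m)^2$. Since $\Tr\sigma=o(N)$, Wick's rule gives $\la\mathcal P\ra\to0$. Choose $M_N\to\infty$ with $M_N\la\mathcal P\ra\to0$.

The operator $H/N+M_N\mathcal P$ commutes with $\cN$. So there is a unit vector with a definite number $N'$ of particles, all in $\{|x|<R\}$, on which its expectation is at most $E_\kappa(v)+o(1)$. By \eqref{square} and \eqref{nash}, $H/N\ge-C(1+\mathcal P)$. Thus $\la\mathcal P\ra\to0$ for this vector too, and $N'/N\to m$.

Add $N-N'$ particles in a fixed $C_c^\infty$ orbital supported in $\{|x|>R+1\}$. They do not interact with the others, and they add at most $C(1-m)$ to $\la H\ra/N$. Letting $m\to1$ diagonally ends the proof. $\hfill\Box$

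\subsection{Limits of the evolution}

For $u\in S$ and $\xi\in D(h)\cap W^{1,\infty}$, with $\rho=|u|^2$, we write
\[
\la h_uu,\xi\ra=\la u,h\xi\ra+\int\big[U'(\rho)\bar u\xi+\delta\nabla\rho\cdot\nabla(\bar u\xi)\big]dx .
\]
The next theorem is the core of the paper. It says that every limit is a statistical solution of \eqref{eff}, up to an error bounded by the missing energy.

\begin{theorem}\label{limit}(Limiting states)
In Cases 1 and 2, let $\Psi_N(t)=e^{-itH_N}\Psi_N(0)$ be normalized. Assume that $\la\Psi_N,H_N\Psi_N\ra/N\to e\in\R$ and that $\{\gamma_N(0)\}$ is relatively compact in trace norm. Along one subsequence, the conclusion of Lemma \ref{dF} holds for every $t\ge0$, with measures $\mu_t$. Moreover:

(i) For a.e. $t$ we have $\mu_t(S)=1$ and $D(t):=e-\int E_\kappa\,d\mu_t\ge0$.

(ii) For admissible $B$ and $0\le t\le T$,
\[
\bigg|\Big[\int\la u,Bu\ra d\mu_\tau\Big]_{\tau=0}^{t}-\int_0^t\!\!\int\big(\la u,\dot Bu\ra-2\im\la h_uu,Bu\ra\big)d\mu_\tau d\tau\bigg|\le C_B\int_0^tD(\tau)\,d\tau .
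\]
\end{theorem}

{\noindent\it Proof}.
We write $\Psi=\Psi_N(t)$. The bound \eqref{apriori} holds uniformly in $t$.

\medskip
\emph{Step 1. Compactness.}
For a smooth cutoff $\chi$ we have $|\frac d{dt}\Tr\chi(\cdot/R)\gamma_N|\le C/R$. Together with \eqref{apriori}, this makes $\{\gamma_N(t)\}$ relatively compact for each $t$.

For $g\in C_c^\infty$, \eqref{ccr} gives
\[
\|\eta_\ell*(g\psi^*)\Psi\|_{H^1}^2=\|\eta_\ell*(\bar g\psi)\Psi\|_{H^1}^2+N^{-1}\|g\|^2\|\eta_\ell\|_{H^1}^2\le C .
\]
So for $\zeta=g/N$ each term on the right of \eqref{weyl} is $O(1/N)$, and $\la\Psi,\sW(g/N)\Psi\ra$ is Lipschitz in $t$, uniformly in $N$. Apply Lemma \ref{dF} at rational times. The characteristic functions then converge at all times, and they determine a unique limit $\mu_t$. They are continuous in $t$, so $\mu_t$ is measurable in $t$.

\medskip
\emph{Step 2. The classical part.}
Fix a compact time interval $I$ and a free ultrafilter on the subsequence. Let $\HH$ be the Hilbert space of bounded sequences $\Xi_N\in L^2(I\times\R^d;\mathcal F)$, modulo null sequences, with the ultralimit of the inner products. We denote classes by $[\Xi_N]$. Bounded sequences of operators act on $\HH$. By \eqref{apriori},
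\[
\ba=[\nabla\psi\Psi],\qquad \br=[\nabla\varrho\Psi]
\]
belong to $\HH^d$.

Let $Y$ be the space of triples $(t,x,u)$, with the measure $d\sm=dt\,dx\,d\mu_t(u)$. We also write $u$ and $\rho$ for the functions $u(x)$ and $|u(x)|^2$ on $Y$. Call
\[
G=\theta(t,x)\,e^{2i\re\la g,u\ra},\qquad \theta,g\in C_c^\infty,
\]
an \emph{elementary} function. These functions determine finite measures on $Y$, and they generate $L^\infty(Y)$. By Lemma \ref{dF},
\[
JG=[\theta\,\sW(g/N)\Psi]
\]
extends to an isometry $J:L^2(Y)\to\HH$. Let $\HH_0$ be its range and $\Pi_0$ the projection onto $\HH_0$.

For fixed $L>0$ we have $[\eta_L*\psi\Psi]=J(\eta_L*u)$ and $[\eta_L*\varrho\Psi]=J(\eta_L*\rho)$. Indeed, Lemma \ref{dF} gives the convergence of both the norms and the inner products with each $JG$. By \eqref{apriori}, removing the mollifier $\eta_L$ costs $O(L)$. Letting $L\to0$, and then integrating by parts against $JG$, we obtain
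\begin{equation}\label{classical}
[\psi\Psi]=Ju,\qquad[\varrho\Psi]=J\rho,\qquad\Pi_0\ba=J\nabla u,\qquad\Pi_0\br=J\nabla\rho .
\end{equation}
In particular $u$, $\rho$ and their gradients lie in $L^2(Y)$.

Put $\vep=(N\ell^d)^{-1/2}=\ell\sqrt{\kappa_N}$ and $\psi_\ell=\eta_\ell*\psi$. The same argument and \eqref{ccr} give
\begin{equation}\label{average}
[\theta\psi_\ell\Psi]=J(\theta u),\qquad[\theta\psi_\ell^*\Psi]=J(\theta\bar u).
\end{equation}
Also, by \eqref{apriori},
\begin{equation}\label{poincare}
\big\|(\psi(x+\ell z)-\psi_\ell(x))\Psi\big\|_{L^2_x}\le C(1+|z|)\ell .
\end{equation}
In Case 1 we put $\Pi_Z=0$ and go directly to Step 7. In Steps 3--6 we assume $\kappa>0$, so that $\vep\sim\ell$.

\medskip
\emph{Step 3. The microscopic field.}
For $f\in C_c^\infty$ with $\int f=0$, define
\[
A_x(f)=\frac1\vep\int\bar f(z)\psi(x+\ell z)\,dz,\qquad \zeta_x=\vep f\Big(\frac{\cdot-x}\ell\Big).
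\]
Then $[A_x(f),A_x^*(f')]=\la f,f'\ra$ and $\sW(\zeta_x)=e^{i\Phi_x(f)}$, where $\Phi_x=A_x+A_x^*$. By \eqref{poincare}, $A_x(f)\Psi$ is bounded in $L^2_x$. Hence $A_x^*(f)\Psi$ is bounded in $L^2_x$ after multiplication by any bounded $L^2$ weight.

Let $W(f)$ be the unitary on $\HH$ given by $\sW(\zeta_x)$. These unitaries satisfy the Weyl relations and commute with the operators $[\theta\sW(g/N)]$. Call
\[
\Xi=W(f)JG=[\theta\,\sW(\zeta_x+g/N)\Psi],\qquad G\text{ elementary},
\]
a \emph{generating vector}. Let $\HH_1$ be the closed span of these vectors and $\Pi$ the projection onto $\HH_1$. We need three facts.

(a) The operator $J^*W(f)J$ commutes with the elementary functions, so it is a multiplication operator. Therefore $G\,W(f)JG':=W(f)J(GG')$ defines a normal representation of $L^\infty(Y)$ on $\HH_1$, which commutes with each $W(f)$.

(b) The translations $\Xi_N(x)\mapsto\Xi_N(x+\ell z)$ fix $\HH_0$ pointwise and send $W(f)JG$ to $W(f(\cdot-z))JG$. On the sequence defining a generating vector they are Lipschitz in $z$, uniformly in $N$, by the bounds on $A_x^\#$. So they form a continuous group $e^{iz\cdot K}$ on $\HH_1$, commuting with $L^\infty(Y)$. By Riemann sums, $\hat\varphi(\ell D_x)$ acts on $\HH_1$ as $\hat\varphi(K)$ for $\varphi\in C_c^\infty$. The same holds for its adjoint, so it commutes with $\Pi$.

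Thus $\HH_1$ carries a joint spectral measure on $Y\times\R^d_k$. For $\Xi,\Xi'\in\HH_1$ we write $d\la\Xi,\Xi'\ra$ for the associated complex measure. Let $\Pi_Z$ be the spectral projection of
\[
Z=Y\times\{k:\ k\hat\eta(k)\ne0\},
\]
extended by zero to $\HH_1^\perp$. It is orthogonal to $\Pi_0$.

(c) Let $\omega=e^{-|x|^2}$ and $\Omega=J\omega$. Then, weakly in $\HH_1$,
\begin{equation}\label{derivative}
\frac d{d\tau}W(\tau f)\Omega\Big|_{\tau=0}=i\,\Pi[\omega\Phi_x(f)\Psi].
\end{equation}
Indeed, the difference quotients are bounded. For a generating vector $\Xi$, the sequence $\Phi_x(f)\Xi_N$ is bounded, and
\[
\big|\la\Xi_N,(e^{i\tau\Phi_x}-1-i\tau\Phi_x)\omega\Psi\ra\big|\le\tfrac12\tau^2\|\Phi_x\Xi_N\|\,\|\omega\Phi_x\Psi\| .
\]

\medskip
\emph{Step 4. Density fluctuations.}
Let $\mathcal T$ be the real vector space of functions $f=\Delta\eta*f'$, where $f'\in C_c^\infty$ is real and even with $\int f'=0$. For $f\in\mathcal T$ put
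\[
R_x(f)=\frac1\vep\int f(z)(\psi^*\psi)(x+\ell z)\,dz .
\]
The bound on $\nabla\varrho\Psi$ shows that $R_x(f)\Psi$ is bounded in $L^2_x$. Define
\[
\bc(f)=\Pi[\omega A_x(f)\Psi],\qquad\bc^\dagger(f)=\Pi[\omega A_x^*(f)\Psi],\qquad\bd(f)=\Pi[\omega R_x(f)\Psi].
\]
We claim that
\begin{equation}\label{linear}
\bd(f)=\bar u\,\bc(f)+u\,\bc^\dagger(f)\quad\text{on each set }\{|u|\le M\}\subset Y.
\end{equation}

Let $\xi(z)=\psi(x+\ell z)-\psi_\ell(x)$. Since $\int f=0$,
\[
R_x(f)=\psi_\ell^*A_x(f)+\psi_\ell A_x^*(f)-\vep\int\eta f\,dz+\frac1\vep\int f\,\xi^*\xi\,dz .
\]
Apply this to $\omega\Psi$ and pair with a generating vector. The Weyl operator in $\Xi_N$ shifts $\psi$ by $O(\ell)$. So \eqref{poincare} gives $\|\xi(z)\Xi_N\|\le C\ell$ on the support of $f$, and the last two terms contribute $O(\ell)$. By \eqref{average}, $[\psi_\ell\Xi_N]=u\Xi$ and $[\psi_\ell^*\Xi_N]=\bar u\Xi$. Hence
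\[
\la\Xi,\bd\ra=\la u\Xi,\bc\ra+\la\bar u\Xi,\bc^\dagger\ra .
\]
Multiplying $\Xi$ by elementary functions turns this into an identity between finite measures on $Y$. Restricting it to $\{|u|\le M\}$ proves \eqref{linear}.

For real even $\varphi\in C_c^\infty$ we have $\hat\varphi(K)\bc^\#(f)=\bc^\#(\varphi*f)$. So the vectors $\bc^\#(f)$, $f\in\mathcal T$, are carried by $Z$, and there are $\sigma$-finite measures $\sigma,\sigma',\alpha$ on $Z$ such that
\begin{gather*}
d\la\bc(f),\bc(f')\ra=\omega^2\hat f\hat f'\sigma,\qquad d\la\bc^\dagger(f),\bc^\dagger(f')\ra=\omega^2\hat f\hat f'\sigma',\\
d\la\bc^\dagger(f),\bc(f')\ra=\omega^2\hat f\hat f'\alpha .
\end{gather*}
We will only integrate even functions of $k$, so we replace these measures by their even parts. We compute with their densities with respect to a common dominating measure. The Cauchy-Schwarz inequality gives $|\alpha|^2\le\sigma\sigma'$.

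An even measure that annihilates $G\hat f^2$ for all $G$ and all $f\in\mathcal T$ is zero. To see this, polarize between $f$ and $\varphi*f$, and take $f=\Delta\eta*\Delta\eta$.

Now apply \eqref{derivative} twice to the Weyl relation between $W(\tau f)$ and $W(i\tau'f)$. This gives $\la\bc^\dagger,G\bc^\dagger\ra-\la\bc,G\bc\ra=\|f\|^2\la\Omega,G\Omega\ra$. Therefore
\begin{equation}\label{heis}
\sigma'=\sigma+\sn,\qquad d\sn=d\sm\,\dk .
\end{equation}

\medskip
\emph{Step 5. Stationarity on the fast time scale.}
Fix $f\in\mathcal T$ and $\lambda\in\mathbb C$. Put
\[
f_1=-\tfrac12\Delta f,\qquad f_2=-\delta\Delta(\eta*\eta*f),\qquad \zeta_x=\vep\lambda f\big((\cdot-x)/\ell\big).
\]
Use \eqref{weyl} with $\zeta=\zeta_x+g/N$, multiply by $N\ell^2\theta\omega^2$, and integrate in $(t,x)$. After integration by parts in $t$, the left side is $O(\ell^2)$.

On the right we keep the unitary $\sW$ intact and expand $h\zeta$ and $j_\pm$.
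\begin{itemize}
\item The terms containing $g$ are $O(\ell^2)$, by the bounds of Step 1.
\item We have $N\ell^2\psi(h\zeta_x)=\bar\lambda A_x(f_1)+\ell^2A_x(\lambda V(x+\ell\,\cdot)f)$. The second term contributes $O(\ell)$.
\item In $\cB$, the integration variable is $y=x+\ell z$ with $z$ bounded, and $N\ell^2dy=\kappa_N^{-1}dz$. The terms containing $\beta$ or $|\zeta_x|^2$ contribute $O(\ell)$.
\item Let $j_x=i(\lambda\psi_\ell^*(x)-\bar\lambda\psi_\ell(x))$. By \eqref{poincare} and \eqref{ccr}, locally in $L^2_x$ and uniformly in $z$,
\[
\nabla\eta_\ell*j_\pm(x+\ell z)\Psi=\sqrt{\kappa_N}\,(\nabla\eta*f)(z)\,j_x\Psi+O(\ell).
\]
\end{itemize}
Finally,
\[
\frac\delta{\sqrt{\kappa_N}}\int(\nabla\eta*f)(z)\cdot\nabla\varrho(x+\ell z)\,dz=R_x(f_2).
\]
With $W=W(\lambda f)$ and $j=2\im(\bar\lambda u)$, the limit is therefore
\begin{align*}
0={}&i\lambda\la\bc(f_1),GW\Omega\ra-i\bar\lambda\la W^*\Omega,G\bc(f_1)\ra\\
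&+\tfrac12\la\bd(f_2),GWj\Omega\ra+\tfrac12\la W^*j\Omega,G\bd(f_2)\ra .
\end{align*}
This holds for elementary $G$. Each term is the integral of $G$ against a finite measure, so it holds for all bounded $G$.

Take $G$ real and supported in $\{|u|\le M\}$. Replace $\lambda$ by $\tau\lambda$, divide by $\tau$, and differentiate at $\tau=0$ using \eqref{derivative}. With $\Phi=\bar\lambda\bc(f)+\lambda\bc^\dagger(f)$, we find
\[
2\im\big(\bar\lambda\la\Phi,G\bc(f_1)\ra\big)+\re\la\Phi,Gj\,\bd(f_2)\ra=0 .
\]
Insert \eqref{linear}, $\hat f_1=\frac12|k|^2\hat f$ and $\hat f_2=\delta|k|^2\hat\eta^2\hat f$. With $s=s(\rho,k)$, we obtain on $Z$
\[
\im\Big(\bar\lambda^2\big[(1+2s)\alpha+\delta\hat\eta^2u^2(\sigma+\sigma')\big]\Big)+2|\lambda|^2\delta\hat\eta^2\im(u^2\bar\alpha)=0 .
\]
Since $\lambda$ is arbitrary, the square bracket vanishes. That is,
\begin{equation}\label{stationary}
\alpha=-\delta\hat\eta^2u^2\,\Sigma,\qquad\text{where}\quad\Sigma:=\frac{\sigma+\sigma'}{1+2s}.
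\end{equation}

\medskip
\emph{Step 6. The uncertainty principle.}
By \eqref{heis} and \eqref{stationary},
\[
4s^2\Sigma^2=4|\alpha|^2\le4\sigma\sigma'=(1+2s)^2\Sigma^2-\sn^2 .
\]
Hence
\begin{equation}\label{vacuum}
\Sigma=\frac{\sn}{\sqrt{1+4s}}+\Sigma_1\qquad\text{with}\quad\Sigma_1\ge0 .
\end{equation}

The definitions of $A_x$ and $R_x$ give
\[
\omega\hat f(K)\Pi\ba=i\sqrt\kappa\,K\bc(f),\qquad\omega\hat f(K)\Pi\br=i\sqrt\kappa\,K\hat\eta(K)\bd(f).
\]
Combine these with \eqref{linear}, \eqref{heis} and \eqref{stationary}. The even parts of the spectral measures of $\Pi_Z\ba$ and $\Pi_Z\br$ are then
\begin{equation}\label{gram}
\begin{gathered}
d\la\ba,\ba\ra=\frac\kappa2|k|^2\big((1+2s)\Sigma-\sn\big),\qquad d\la\br,\br\ra=\kappa|k|^2\hat\eta^2\rho\,\Sigma,\\
d\la\ba,\br\ra=\frac\kappa2|k|^2\hat\eta\,\bar u\,(\Sigma-\sn).
\end{gathered}
\end{equation}
From \eqref{vacuum} and \eqref{F} it follows that
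\begin{equation}\label{Zenergy}
\frac12\|\Pi_Z\ba\|^2+\frac\delta2\|\Pi_Z\br\|^2=\kappa\int\big(F(\rho)+c_0\rho\big)d\sm+\frac\kappa4\int|k|^2(1+4s)\,d\Sigma_1 .
\end{equation}

\medskip
\emph{Step 7. Energy and force.}
Let $\Pi'=1-\Pi_0-\Pi_Z$. In Case 1, set $\Sigma_1=0$. By \eqref{square}, \eqref{classical} and Fatou's lemma for $V$,
\[
e|I|\ge\frac12\|\ba\|^2+\frac\delta2\|\br\|^2+\int\Big(V\rho+\frac\beta2\rho^2\Big)d\sm-\kappa c_0|I| .
\]
So $\mu_t(S)=1$ for a.e. $t\in I$. Since $\int\rho\,d\sm=|I|$, \eqref{classical} and \eqref{Zenergy} give
\begin{equation}\label{defect}
\int_ID\,dt\ge\frac12\|\Pi'\ba\|^2+\frac\delta2\|\Pi'\br\|^2+\frac\kappa4\int|k|^2(1+4s)\,d\Sigma_1 .
\end{equation}
As $I$ is arbitrary, (i) follows.

For (ii), integrate \eqref{onebody} over $I=[0,t]$. The terms with $\dot B$ and $[h,B]$ converge by Lemma \ref{dF}. For the other terms, consider the bounded operator
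\[
\mathsf T=\Big[\sum_if_i\,\hat\eta(\ell D_x)\,\psi(g_i)\,1_{\cN\le2N}\Big]
\]
on $\HH$. On a generating vector, $\|(\cN-N)\Xi_N\|=O(\sqrt N)$, so the cutoff has no effect. Also $\psi^\#(g_i)$ commutes with the Weyl operator up to $o(1)$. By Lemma \ref{dF} and fact (b), $\mathsf T$ acts on $\HH_1$ as multiplication by $(Bu)(x)\hat\eta(k)$, and $\mathsf T^*$ acts as its complex conjugate. In Case 1 the same is true on $\HH_0$, with $k=0$. Thus $\mathsf T$ commutes with $\Pi_0$, $\Pi_Z$ and $\Pi'$.

By \eqref{classical}, the time integral of $\sum_i\cB(\cdots)$ in \eqref{onebody} has the limit
\[
\int\big[\beta\rho\,\bar uBu+\delta\,\bar u\,\nabla(Bu)\cdot\nabla\rho\big]d\sm+\delta\la\ba,\mathsf T\br\ra .
\]
We split the last term into three parts. The $\Pi_0$ part is $\delta\int Bu\,\nabla\bar u\cdot\nabla\rho\,d\sm$. The $\Pi'$ part is at most $C_B\|\Pi'\ba\|\|\Pi'\br\|$ in modulus. For the $\Pi_Z$ part, note that
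\[
F'(\rho)=\frac\delta2\int|k|^2\hat\eta^2\big((1+4s)^{-1/2}-1\big)\dk .
\]
By \eqref{gram} and \eqref{vacuum}, this part equals
\[
\kappa\int F'(\rho)\,\bar uBu\,d\sm+\frac{\kappa\delta}2\int|k|^2\hat\eta^2\,\bar uBu\,d\Sigma_1 .
\]
Here $|Bu|\le C_B$ and $\delta\hat\eta^2|u|\le C\sqrt s\le C(1+4s)$. So \eqref{defect} bounds both the $\Sigma_1$ term and the $\Pi'$ part by $C_B\int_ID$. The remaining terms are exactly the nonlinear part of $\int_I\int\la h_uu,Bu\ra\,d\mu_\tau d\tau$. This proves (ii). $\hfill\Box$

\section{Limiting behavior of ground states}

Let $\mathcal E_N$ be the ground state energy of $H_N$, and let $e_\kappa=\inf_SE_\kappa$. Thus $e_0$ is the MGPE ground state energy studied in \cite{BCR}.

\begin{theorem}\label{ground}(Ground states and the threshold)
Assume that $V(x)\to\infty$ as $|x|\to\infty$.

(1) In Cases 1 and 2, $\mathcal E_N/N\to e_\kappa$. Along a subsequence, the density matrices of the ground states converge in trace norm to $\int|u^{\otimes m}\ra\la u^{\otimes m}|\,d\mu(u)$, where $\mu$ is a probability measure on the minimizers of $E_\kappa$.

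(2) In Case 3, $\mathcal E_N/N\to-\infty$.

(3) For an arbitrary sequence $\ell_N\to0$, we have $\mathcal E_N/N\to e_0$ if and only if $N\ell_N^{d+2}\to\infty$.
\end{theorem}

{\noindent\it Proof}.
(1) Theorem \ref{trial} gives $\limsup\mathcal E_N/N\le e_\kappa$, and \eqref{nash} bounds $\mathcal E_N/N$ from below. By \eqref{apriori} and confinement, $\{\gamma_N\}$ is relatively compact. Apply Theorem \ref{limit} to the ground states, for which $\mu_t=\mu$ is constant. Every limit point $e$ of $\mathcal E_N/N$ satisfies
\[
e_\kappa\le\int E_\kappa\,d\mu\le e\le e_\kappa .
\]
This proves (1), including the existence of minimizers.

(2) Fix $\kappa>0$ and let $N'=\lceil(\kappa\ell^{d+2})^{-1}\rceil$. For large $N$ we have $N'\ge N$, and the pairs $(N',\ell)$ are in Case 2. In their ground states $\Tr h\gamma_{N'}$ is bounded by \eqref{apriori}. Hence $\Tr w_\ell\gamma_{N'}^{(2)}$ is bounded too. Using $\gamma_{N'}^{(N)}$ as a mixed trial state for $H_N$, we get
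\[
\frac{\mathcal E_N}N\le\Tr h\gamma_{N'}+\frac{N-1}{2N}\Tr w_\ell\gamma_{N'}^{(2)}=e_\kappa+o(1).
\]
Since $F<0$, we have $e_\kappa\to-\infty$ as $\kappa\to\infty$.

(3) Testing $E_\kappa$ with a minimizer of $E_0$ shows that $e_\kappa<e_0$ for $\kappa>0$. Now apply (1) and (2) along subsequences on which $\kappa_N$ converges in $[0,\infty]$. $\hfill\Box$

\begin{remark}
In Case 1 with $\beta\ge0$, the minimizer is unique up to a phase \cite[Theorem 2.1]{BCR}. Theorem \ref{ground} then gives complete condensation into the MGPE ground state, along the whole sequence.
\end{remark}

\section{Limiting behavior of the dynamics}

We call a solution $\phi$ of \eqref{eff} \emph{regular} if $\|\phi\|=1$ and
\[
\phi\in C^1([0,T];D(h)\cap H^6(\R^d)).
\]
The function $\phi$ may vanish, and $T$ need not be small. We take such a solution as given; for the local Cauchy theory of quasilinear Schr\"odinger equations see \cite{Popp,CJS,MMT}. A regular solution conserves $E_\kappa$, and by the equation it belongs to $C^2([0,T];L^2)$.

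\subsection{Convergence up to and including the threshold}

\begin{theorem}\label{dynamics}(Derivation of the time-dependent equation)
In Cases 1 and 2, let $\phi$ be a regular solution of \eqref{eff} on $[0,T]$. Suppose that the normalized initial states satisfy
\begin{equation}\label{data}
\gamma_N(0)\to|\phi(0)\ra\la\phi(0)|\ \text{ in trace norm},\qquad\limsup_{N\to\infty}\frac{\la\Psi_N(0),H_N\Psi_N(0)\ra}N\le E_\kappa(\phi(0)).
\end{equation}
Then, for all $t\in[0,T]$ and $m\ge1$, the density matrices of $e^{-itH_N}\Psi_N(0)$ satisfy
\[
\gamma_N^{(m)}(t)\to|\phi(t)^{\otimes m}\ra\la\phi(t)^{\otimes m}|\quad\text{in trace norm}.
\]
\end{theorem}

{\noindent\it Proof}.
Set
\begin{gather*}
n=|\phi|^2,\qquad P=U'(n)-\delta\Delta n,\qquad p=|\phi\ra\la\phi|,\qquad q=1-p,\\
\chi=h_\phi\phi=i\dot\phi,\qquad \nu=\la\phi,\chi\ra .
\end{gather*}
The functions $P$ and $\dot P$ are bounded. For a large constant $\Lambda$, define the admissible operator
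\begin{equation}\label{B}
B=h_\phi+\Lambda-q(h_\phi+\Lambda)q=|\chi\ra\la\phi|+|\phi\ra\la\chi|+(\Lambda-\nu)p .
\end{equation}
From $\dot\phi=-ih_\phi\phi$, $\dot\chi=-ih_\phi\chi+\dot P\phi$ and $B\phi=\chi+\Lambda\phi$, we get
\begin{equation}\label{Bid}
\dot B+i[h_\phi,B]=\dot P-q\dot Pq,\qquad\dot\nu=\int\dot Pn\,dx,\qquad2\im(\bar\phi B\phi)=\dot n .
\end{equation}

For $u\in S$ and $\rho=|u|^2$, let
\[
b(u)=\nu+\Lambda-\la u,Bu\ra,\qquad Q(u)=\|qu\|_{H^1}^2+\|\rho-n\|_{H^1}^2 .
\]
Expanding the energy around $n$ and using \eqref{B}, we find
\[
E_\kappa(u)-E_\kappa(\phi)+b(u)=\la qu,(h_\phi+\Lambda)qu\ra+\frac\delta2\|\nabla(\rho-n)\|^2+O(\|\rho-n\|^2),
\]
where the last constant does not depend on $\Lambda$. Now use Nash's inequality and $\|\rho-n\|_{L^1}\le2\|qu\|$. For large $\Lambda$ we obtain
\begin{equation}\label{coercive}
E_\kappa(u)-E_\kappa(\phi)+b(u)\ge cQ(u),\qquad c>0 .
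\end{equation}

Next let $j=2\im(\bar uBu)$. By \eqref{Bid},
\begin{align*}
\la u,\dot Bu\ra-2\im\la h_uu,Bu\ra={}&\int\dot P\rho\,dx-\la qu,\dot Pqu\ra\\
&-\int\big[(U'(\rho)-U'(n))j+\delta\nabla(\rho-n)\cdot\nabla j\big]dx .
\end{align*}
Choose the phase of $u$ so that $\la\phi,u\ra\ge0$. Then $\|u-\phi\|_{H^1}\le C\|qu\|_{H^1}$. Since $B$ maps $L^2$ boundedly into $W^{1,\infty}$, it follows that $\|j-\dot n\|_{H^1}\le C\|qu\|_{H^1}$.

The derivatives $U''$ and $U'''$ are bounded, and $\dot P=U''(n)\dot n-\delta\Delta\dot n$. So the last integral equals $\int\dot P(\rho-n)\,dx+O(Q(u))$. The terms linear in $\rho-n$ cancel, and
\begin{equation}\label{quadratic}
\la u,\dot Bu\ra-2\im\la h_uu,Bu\ra=\dot\nu+O(Q(u)).
\end{equation}

Every subsequence has a further subsequence to which Theorem \ref{limit} applies, with $e\le E_\kappa(\phi)$. Put $y(t)=\int b\,d\mu_t$. By \eqref{data}, $y(0)=0$. By \eqref{coercive},
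\[
y(t)\ge c\int Q\,d\mu_t+D(t)\ge0\qquad\text{for a.e. }t .
\]
Theorem \ref{limit}(ii) and \eqref{quadratic} give
\[
y(t)\le C\int_0^t\Big(\int Q\,d\mu_\tau+D(\tau)\Big)d\tau\le C\int_0^ty(\tau)\,d\tau .
\]
By Gronwall's lemma, $y=0$ a.e. Hence $\int\|qu\|^2d\mu_t=0$ for a.e. $t$. This quantity is the limit of $\Tr q\gamma_N(t)$, which is uniformly Lipschitz in $t$ by \eqref{onebody}. It therefore vanishes for all $t$, and $\mu_t$ is carried by the multiples of $\phi(t)$. $\hfill\Box$

\begin{remark}
By Theorem \ref{trial}, states satisfying \eqref{data} exist for every $\phi(0)$. They also arise when a trap is relaxed or switched off. Take the ground states for a confining potential $V_0\ge V$ whose minimizer $\phi(0)$ is unique up to a phase. Then \eqref{data} follows from Theorem \ref{ground} and Fatou's lemma for $V_0-V$.
\end{remark}

\subsection{Rate of convergence to the MGPE}

In Case 1 the same operator $B$ can be used at finite $N$, without any compactness argument.

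\begin{theorem}\label{rate}(Rate of convergence)
Let $\phi$ be a regular solution of \eqref{mgpe} on $[0,T]$, and let $\Psi_N(0)=\phi(0)^{\otimes N}$. There is a constant $C$ such that, for all $N$ and $\ell\le1$ with $N\ell^{d+2}\ge1$,
\[
\sup_{0\le t\le T}\Tr\big|\gamma_N(t)-|\phi(t)\ra\la\phi(t)|\big|\le C\Big(\frac1{\sqrt{N\ell^{d+2}}}+\ell^2\Big).
\]
\end{theorem}

{\noindent\it Proof}.
We keep the notation above, with $\kappa=0$. The energy per particle is bounded, so \eqref{apriori} holds. Put
\begin{gather*}
P_\ell=w_\ell*n,\qquad\Theta=(\varrho-\eta_\ell*n)\Psi,\\
Q_N=\Tr q(1+h)q\gamma_N+\|\Theta\|_{H^1}^2,\qquad\epsilon_N=\ell^4+N^{-1}.
\end{gather*}
Since $\eta$ is even, $\|P_\ell-P\|_{L^\infty}+\|\dot P_\ell-\dot P\|_{L^\infty}\le C\ell^2$. Also $\Tr|\gamma_N-p|\le2(\Tr q\gamma_N)^{1/2}$.

For a bounded operator $O$, write $O'=O-\la\phi,O\phi\ra$. Then $O'=O'q+qOp$. Applying \eqref{ccr} to the second part, we get
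\begin{equation}\label{lln}
\big\|(N^{-1}d\Gamma(O)-\la\phi,O\phi\ra)\Psi\big\|^2\le C\|O\|^2\big(\Tr q\gamma_N+N^{-1}\big).
\end{equation}
Taking $O=e^{-ik\cdot x}$ for $|k|\le R$ gives
\[
\|\Theta\|^2\le R^{-2}\|\nabla\Theta\|^2+C_R\big(\Tr q\gamma_N+N^{-1}\big).
\]

Define
\[
M_N=\la\Psi,\mathcal H\Psi\ra-\la\phi,h\phi\ra-\frac12\int P_\ell n\,dx+\nu+\Lambda-\Tr B\gamma_N .
\]
By \eqref{square} and \eqref{B},
\[
M_N=\Tr q(h_\phi+\Lambda)q\gamma_N+\frac12\cB(\Theta,\Theta)+\Tr(P_\ell-P)(\gamma_N-p).
\]
So $M_N\ge cQ_N-C\epsilon_N$ for large $\Lambda$. For the product state,
\[
M_N(0)=\tfrac12\cB(\Theta,\Theta)\le CN^{-1}\|\eta_\ell\|_{H^1}^2\le C\kappa_N .
\]

Insert $\varrho\Psi=(\eta_\ell*n)\Psi+\Theta$ into \eqref{onebody}. The first summand gives $\Tr i[P_\ell,B]\gamma_N$. For the second, move $\psi(g_i)$ to the left and write $\psi(x)=\phi(x)\psi(\phi)+(q\psi)(x)$. By \eqref{lln} with $O=|g_i\ra\la\phi|$,
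\[
\Big\|\sum_i\bar f_i\,\psi^*(g_i)\psi\Psi-\overline{B\phi}\,\phi\,\Psi\Big\|_{H^1}^2\le C(Q_N+N^{-1}).
\]
By the last identity in \eqref{Bid}, the second summand therefore gives $-\Tr\dot P_\ell(\gamma_N-p)+O(Q_N+N^{-1})$. Altogether,
\begin{align*}
\frac d{dt}\Tr B\gamma_N&=\Tr\big(\dot P-q\dot Pq+i[P_\ell-P,B]\big)\gamma_N-\Tr\dot P_\ell(\gamma_N-p)+O(Q_N+N^{-1})\\
&=\dot\nu-\int(P_\ell-P)\dot n\,dx+O(Q_N+\epsilon_N).
\end{align*}

On the other hand, $\la\Psi,\mathcal H\Psi\ra$ is conserved, and the conservation of $E_0(\phi)$ gives
\[
\frac d{dt}\Big(\la\phi,h\phi\ra+\frac12\int P_\ell n\,dx\Big)=\int(P_\ell-P)\dot n\,dx .
\]
Hence $|\dot M_N|\le C(Q_N+\epsilon_N)\le C(M_N+C\epsilon_N)$. Gronwall's lemma yields $Q_N\le C(\kappa_N+\ell^4)$, which implies the claim. $\hfill\Box$

\section{Conclusion}

For the smeared HOI pseudopotential, the MGPE gives the many-body ground state energy exactly when $N\ell^{d+2}\to\infty$. In that regime it also gives the ground states and the dynamics. At the threshold, both are described by the corrected equation \eqref{eff}, and beyond it the trapped gas collapses.

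The dynamical results hold on the lifespan of a regular solution, and we have no rate in Case 2. Both convergent regimes have $N\ell^d\to\infty$. The effective range correction for a dilute gas, where $N\ell^d\to0$, is a different problem that we have not treated.

\end{document}
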